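\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\bbH}{\mathbb H}\newcommand{\fh}{\mathfrak h}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cL}{\mathcal L}\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}\newcommand{\bx}{\mathbf x}\newcommand{\D}{\mathrm D}
\newcommand{\tX}{\widetilde X}\newcommand{\ii}{\sqrt{-1}}
\newcommand{\KZ}{\mathrm{KZ}}\newcommand{\eu}{\mathrm{eu}}\newcommand{\triv}{\mathrm{triv}}
\newcommand{\op}{\mathrm{op}}\newcommand{\perm}{\mathrm{perm}}\newcommand{\adm}{\mathrm{adm}}
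\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sol}{Sol}\DeclareMathOperator{\Hol}{Hol}\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{exa}[Def]{Example}
\newtheorem{rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{prob}[Def]{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}

\title{Schur--Weyl duality and category $\mathcal O$ for all complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai, Nakano and Xiang solved the Ginzburg--Guay--Opdam--Rouquier problem in type $\mathrm D_{2m}$, under a separation condition and in quantum characteristic at least four. We solve it for every complex reflection group and every parameter. The tensor space is replaced by a finite-dimensional space of multivalued functions with prescribed exponents along the reflecting hyperplanes, on which the Hecke algebra acts by monodromy. Modules over its centralizer form category $\mathcal O$, and the Schur functor is the Knizhnik--Zamolodchikov functor. A relative version of dual Specht theory gives a second, purely algebraic construction in the same generality.

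We also determine exactly when $q$-permutation modules suffice in type $\mathrm D_n$. If $q$ has even order $\ell$, this happens if and only if $n\le\min(\ell+3,3\ell/2)$. For all other $q$ it always happens.
\end{abstract}

\maketitle

%=============================================
\section{Introduction}
%=============================================

\subsection{The Ginzburg--Guay--Opdam--Rouquier Problem}
Let $W\subset GL(\fh)$ be a complex reflection group and $c$ a parameter. Let $\bbH$ be the rational Cherednik algebra, $\cO$ its category $\cO$, and $\cH$ the Hecke algebra. We say that a finite-dimensional algebra $\bS$ \emph{realizes} $\cO$ if it has an idempotent $\be$ with $\be\bS\be\cong\cH$, and there is an equivalence for which
\begin{equation}\label{cd:GGOR}
\begin{tikzcd}
\cO \arrow{rd}[swap]{\KZ} \arrow{rr}{\simeq} && \bS\textup{-mod} \arrow{ld}{M\mapsto \be M}\\
&\cH\textup{-mod}
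\end{tikzcd}
\end{equation}
commutes up to isomorphism. The two sides are then equivalent highest weight covers of $\cH$. It was conjectured in \cite{GGOR03} that in type A the category $\cO$ is that of modules over the $q$-Schur algebra. Rouquier \cite{Ro08} proved this for $q\neq-1$. The general problem is formulated in \cite[Section 1.2]{LNX26}.

\begin{prob}\label{prob}
For every complex reflection group, construct a Schur algebra which realizes $\cO$.
\end{prob}

Bare existence follows from \cite{GGOR03}: one can take $\End_\cH(\KZ(P))^\op$ for a large progenerator $P$. The task is to describe a suitable $\cH$-module without using $\cO$. In this form the question goes back to \cite[Section 4.2.2]{Ro05}.

For $G(r,1,n)$, category $\cO$ was described in \cite{Ro08,RSVV16,Lo16,We17}. LePage and Webster \cite{LW19} carried much of that theory over to $G(r,p,n)$ by Clifford theory, and left the exceptional groups open. For Weyl groups with equal parameters and $q\ne-1$, Du, Parshall and Scott \cite{DPS15} obtained $\cO$ from iterated extensions of cell modules, one root of unity at a time.

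Most recently, Lai, Nakano and Xiang \cite[Section 7]{LNX26} solved Problem~\ref{prob} in type $\D_{2m}$ by means of a tensor space. Writing $\ell$ for the order of $q=\exp(2\pi\ii c)$, they assume
\begin{equation}\label{eq:LNX}
\ell=\infty,\qquad\text{or }\ell\geq5\text{ is odd},\qquad\text{or }\ell\geq4m\text{ is even}.
\end{equation}
The degrees of $\D_{2m}$ are at most $4m-2$, so $\cH$ is semisimple for all the even values of $\ell$ in \eqref{eq:LNX}.

\subsection{A Tensor Space for Every Reflection Group}
Our first result needs no hypothesis on $W$ or $c$. For $\beta\in\CC$ we define a space $\cQ_\beta$ of \emph{multivalued quasi-invariants of degree $\beta$} (Definition~\ref{def:Q}). Its elements are tuples of multivalued holomorphic functions on the complement of the reflecting hyperplanes. Apart from homogeneity, the only condition is an explicit list of the terms $z^\alpha(\log z)^l$ allowed near each hyperplane $z=0$. The Cherednik algebra does not enter the definition, and $\cH$ acts by monodromy. Let $\bc\colon\Irr W\to\CC$ be the usual $\bc$-function.

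\begin{mainthm}[Theorem \ref{thm:SW}]\label{thmA}
Let $W$ and $c$ be arbitrary, and let $\Gamma\subset\CC$ be a finite set containing all values of $\bc$. Put $\bT:=\bigoplus_{\beta\in\Gamma}\cQ_\beta$ and $\bS:=\End_\cH(\bT)$.
\begin{enumerate}[\textup{(}a\textup{)}]
\item The algebra $\bS$ realizes $\cO$.
\item The algebra $\bS$ is spanned by the maps $\cQ_\beta\to\cQ_{\beta'}$ induced by elements of $\bbH$ of degree $\beta'-\beta$. Its centralizer in $\End_\CC(\bT)$ is $\cH^\op$.
\item If $N_E:=\dim E\cdot\sum_{\beta\in\Gamma}\dim\CC[\fh]_{\beta-\bc(E)}$, then
\[
\dim\bT=\sum\nolimits_{E\in\Irr W}N_E\dim E,\qquad \dim\bS=\sum\nolimits_{E\in\Irr W}N_E^2 .
\]
\end{enumerate}
\end{mainthm}

\begin{rmk}
Polynomial quasi-invariants for integral $c$ were introduced by Chalykh and Veselov \cite{CV90} and related to Cherednik algebras in \cite{BEG03a}. The idea of using vector-valued quasi-invariants to get an action of all of $\bbH$ is due to Berest and Chalykh \cite{BC11}. Non-integral exponents along coordinate hyperplanes occur in the twisted quasi-invariants of \cite{BEF20}. Here all exponents may be non-integral, and the logarithms account for the Jordan blocks of the monodromy.
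\end{rmk}

\subsection{Relative Dual Specht Theory}
Following \cite{HN04}, the Young modules of \cite[Section 2]{LNX26} are iterated extensions of dual Specht modules. This procedure breaks down at $q=-1$, where there are too many extensions. We work with lattices and keep only the \emph{admissible} extensions, which are singled out by a condition on each generator of $\cH$. The dual Specht modules are cut out of the regular representation.

\begin{mainthm}[Theorem \ref{thm:Young}, Corollary \ref{cor:generic}]\label{thmB}
For arbitrary $W$ and $c$, the Young modules of Definition~\ref{def:Young} give an algebra whose specialization realizes $\cO$. For a finite Coxeter group with equal parameters, they give a single algebra, free of finite rank over $\CC[v^{\pm1}]$, whose specialization at $v=\exp(\pi\ii c)$ realizes $\cO$ for every $c$ with $\re c>0$.
\end{mainthm}

\begin{rmk}
When the rank one Hecke algebras are semisimple, the first statement is essentially contained in \cite[Sections 4.2 and 5.2]{Ro08}; see also \cite{DPS15}. To remove that hypothesis we borrow Losev's idea \cite{Lo16,Lo17} of using the projectives which detect supports of codimension one. Exact structures on Hecke lattices were used in \cite{DPS22} to build quasi-hereditary algebras over Laurent polynomial rings.
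\end{rmk}

\subsection{Application: Permutation Modules in Type D}
The most classical candidate for Problem~\ref{prob} is the endomorphism algebra $\bS^\perm$ of the sum of the $q$-permutation modules of all parabolic subgroups. In type D it is quasi-hereditary in the separated case \cite{GH97,DS00}. We find its exact range of validity.

\begin{mainthm}[Theorems \ref{thm:sep}, \ref{thm:D}]\label{thmC}
Let $c\in\CC\setminus\QQ_{<0}$, and let $\ell$ be the order of $q=\exp(2\pi\ii c)$.
\begin{enumerate}[\textup{(}a\textup{)}]
\item Let $W=G(r,r,n)$ with $r,n\geq2$. If none of $q,q^2,\dots,q^{n-1}$ is a nontrivial $r$th root of unity, then $\bS^\perm$ realizes $\cO$.
\item Let $W$ be of type $\D_n$ with $n\geq4$. The following are equivalent:
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\bS^\perm$ realizes $\cO$;
\item $\bS^\perm$ is quasi-hereditary;
\item $\ell$ is odd or infinite, or $\ell$ is even and $n\leq\min(\ell+3,\,3\ell/2)$.
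\end{enumerate}
\end{enumerate}
\end{mainthm}

Part (a) includes the separated case of the groups $G(d,d,dm)$, anticipated in \cite{LNX26}. The main content is (b), which goes beyond the separated range. Its closest predecessor is the type B criterion of Munasinghe and Webster \cite{MW23}. At the parameter relevant to type D, their algebra is quasi-hereditary only in the separated case.

Where the theorem of \cite{LNX26} applies, its algebra is therefore Morita equivalent to each of our three, compatibly with the Schur functors. We work over $\CC$ throughout, and do not extend the results of \cite{LNX26} in positive characteristic.

%=============================================
\section{Category $\cO$ and Hecke Algebras}
%=============================================
This section fixes conventions and lists the results that we quote.

\subsection{Definitions}
For a reflecting hyperplane $H=\ker\alpha_H$, let $W_H$ be its pointwise stabilizer, $e_H:=|W_H|$ and $\zeta_H:=\exp(2\pi\ii/e_H)$. For $j\in\ZZ/e_H$, a vector has \emph{type $j$} at $H$ if each $w\in W_H$ acts on it by $\det(w)^{-j}$. Thus $\alpha_H$ has type $1$. Let $\varepsilon_{H,j}\in\CC W_H$ be the projector onto type $j$.

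A parameter is a $W$-invariant family $c=(c_{H,j})$ of complex numbers with $c_{H,0}=0$. Let $X:=\fh\setminus\bigcup H$, and let $\cD$ be the ring of algebraic differential operators on $X$. Then $\bbH\subset\cD\rtimes W$ is generated by $\CC[\fh]$, $W$ and the Dunkl operators
\[
D_y:=\partial_y-\sum\nolimits_H\frac{\alpha_H(y)}{\alpha_H}\,a_H\quad(y\in\fh),\qquad a_H:=e_H\sum\nolimits_jc_{H,j}\,\varepsilon_{H,j}.
\]
It is graded by the adjoint action of the Euler field
\begin{equation}\label{eq:eu}
\eu=\sum\nolimits_i x_i\partial_{y_i}=\sum\nolimits_ix_iD_{y_i}+\sum\nolimits_Ha_H,
\end{equation}
where $(x_i)$ and $(y_i)$ are dual bases. Let $\bc(E)$ be the scalar by which $\sum_Ha_H$ acts on $E\in\Irr W$. The category $\cO$ consists of the finitely generated $\bbH$-modules on which the $D_y$ act locally nilpotently. We write $M_\beta$ for the generalized $\beta$-eigenspace of $\eu$ on $M$.

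Let $\tX$ be the universal cover of $X$. The braid group $B$ is the deck group of $\tX\to X/W$, and $b\mapsto\bar b$ denotes the map $B\to W$. A \emph{chart at $H$} is a component $\widetilde U$ of the preimage of $U\setminus H$, where $U$ is a small polydisc about a point of $H$ lying on no other hyperplane. Here the coordinates are $z=\alpha_H$ and $W_H$-invariant linear forms $u$. The \emph{braid reflection} $\sigma_H\in B$ of the chart preserves $\widetilde U$, fixes $u$ and adds $2\pi\ii/e_H$ to $\log z$. The Hecke algebra $\cH$ is the quotient of $\CC B$ by the relations
\begin{equation}\label{eq:Hecke}
\prod\nolimits_{j\in\ZZ/e_H}(\sigma_H-x_{H,j})=0,\qquad x_{H,j}:=\zeta_H^{-j}\exp(2\pi\ii\,c_{H,j}).
\end{equation}
For $M\in\cO$, the localization $M_X=(\cD\rtimes W)\otimes_\bbH M$ is a vector bundle with connection. Put
\begin{equation}\label{eq:Sol}
\Sol(M):=\Hom_\cD(M_X,\Hol(\tX)),\qquad(\phi b)(m):=\phi(\bar bm)\circ b\quad(b\in B).
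\end{equation}
Then $\KZ(M)=\Sol(M)^*$.

\subsection{Known Results}\label{sec:known}
\begin{enumerate}[\textup{(O}1\textup{)}]
\item \cite[Sections 2--3]{GGOR03} The category $\cO$ is highest weight, with standard objects $\Delta(E)=\CC[\fh]\otimes E$, and with $E\prec E'$ if $\bc(E)-\bc(E')\in\ZZ_{>0}$. Each $M\in\cO$ is finitely generated over $\CC[\fh]$ and is the direct sum of the finite-dimensional spaces $M_\beta$. One has $[\nabla(E)]=[\Delta(E)]$. We regard $[M]$ as a virtual character of $W$ via $[\Delta(E)]\mapsto E$.
\item \cite{Et17} With the $x_{H,j}$ as indeterminates, the Hecke algebra is free of rank $|W|$ over $\CC[x_{H,j}^{\pm1}]$.
\item \cite[Section 5]{GGOR03} The functor $\KZ$ is represented by a projective $P_\KZ$ with $\End(P_\KZ)^\op=\cH$. It is fully faithful on projectives.
\item \cite{BE09,Sh11,Lo13} For a parabolic subgroup $W'$, acting on $\fh/\fh^{W'}$, there are exact biadjoint functors $\Ind_{W'}$ and $\Res_{W'}$ between $\cO(W')$ and $\cO$. On classes they are induction and restriction of characters. The $\KZ$ functors intertwine them with induction and restriction for Hecke algebras. A point $x$ lies in the support of $M$ if and only if $\Res_{W_x}M\neq0$.
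\end{enumerate}

\begin{lem}\label{lem:realize}
If $P$ is a progenerator of $\cO$ having $P_\KZ$ as a direct summand, then $\End_\cH(\KZ(P))^\op=\End_\cH(\Sol(P))$ realizes $\cO$.
\end{lem}
\begin{proof}
By (O3) this algebra is $\End(P)^\op$. Use the equivalence $\Hom(P,-)$, and let $\be$ be the projection onto $P_\KZ$.
\end{proof}

%=============================================
\section{Multivalued Quasi-Invariants}
%=============================================
The goal of this section is Theorem~\ref{thmA}. The main step is to show that the quasi-invariants represent the functor $\Sol$. When $H$ is fixed, we omit it from the subscripts.

\subsection{Definition}
Call $g\in\Hol(\tX)$ \emph{tame along $H$} if, on each chart at $H$ and after shrinking $U$, it is a finite sum of terms $z^\alpha(\log z)^lh$ with $h\in\Hol(U)$. It then has a unique expansion
\[
g=\sum\nolimits_{\alpha\in\CC}z^\alpha g_\alpha,\qquad g_\alpha\in\Hol(U\cap H)[\log z].
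\]
For $i\in\ZZ/e_H$ set
\begin{equation}\label{eq:nu}
\nu_{H,i}(\alpha):=\#\{m\in\ZZ_{\geq0}\mid\alpha=m+e_Hc_{H,i-m}\}.
\end{equation}
Let $\cL_{H,i}$ be the space of functions tame along $H$ such that, on every chart, each $g_\alpha$ has degree less than $\nu_{H,i}(\alpha)$ in $\log z$. In particular $g_\alpha=0$ if $\nu_{H,i}(\alpha)=0$. The condition does not depend on the scaling of $z$ or on the branch of $\log z$.

\begin{Def}\label{def:Q}
A \emph{multivalued quasi-invariant} is a linear map $f\colon\CC W\to\Hol(\tX)$ such that
\[
f(\varepsilon_{H,i}\,w)\in\cL_{H,i}\qquad\text{for all }H,\ i\in\ZZ/e_H,\ w\in W.
\]
Let $\cQ_\beta$ be the space of those $f$ whose values are killed by a power of $\eu-\beta$, and put $\cQ:=\bigoplus_\beta\cQ_\beta$. The group $B$ acts on the right by $(fb)(w):=f(\bar bw)\circ b$.
\end{Def}

This action preserves $\cQ_\beta$, because $\bar b\,\varepsilon_{H,i}=\varepsilon_{\bar bH,i}\,\bar b$ and $b$ carries charts at $H$ to charts at $\bar bH$.

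\begin{exa}
Let $W=\{\pm1\}$ act on $\CC$, and write $c=c_{H,1}$. The exponents allowed in $\cL_0$ are $0,2,4,\dots$ and $2c+1,2c+3,\dots$, which for $c\in\ZZ_{\geq0}$ are those of the classical quasi-invariants. Now let $c=1/2$ and $\Gamma=\{0,1\}$. For $f\in\bT$ we have $f(\varepsilon_0)\in\CC$ and $f(\varepsilon_1)\in\CC z\oplus\CC z\log z$. So $\bT$ is the sum of the trivial and the regular module of $\cH=\CC[\sigma]/(\sigma-1)^2$, and $\dim\bS=5=2^2+1^2$.
\end{exa}

\subsection{The Two Actions}
The space of all linear maps $\CC W\to\Hol(\tX)$ is
\[
\cV:=\Hom_\cD(\cD\rtimes W,\Hol(\tX)).
\]
It is a left $\cD\rtimes W$-module by $(af)(a')=f(a'a)$, and this action commutes with $B$. Since $\eu$ is $W$-invariant, it acts on $f$ through its values.

Fix $H$. Put $\theta:=z\partial_z$ and $D:=\partial_z-z^{-1}a_H$. Let $A\subset\CC[X]$ be the ring of functions with no pole along $H$. Every Dunkl operator has the form
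\begin{equation}\label{eq:local}
D_y=\partial_{y'}+\alpha_H(y)D-\sum\nolimits_{H'\neq H}h_{H'}a_{H'},\qquad y'\in H,\quad h_{H'}\in A.
\end{equation}
Moreover $\varepsilon_{i-1}D=D\varepsilon_i=z^{-1}(\theta-ec_i)\varepsilon_i$, and by induction
\begin{equation}\label{eq:DN}
D^N\varepsilon_i=z^{-N}\prod\nolimits_{m=0}^{N-1}(\theta-m-ec_{i-m})\,\varepsilon_i.
\end{equation}

\begin{prop}\label{prop:actions}
The space $\cQ$ is an $\bbH$-submodule of $\cV$, and $B$ acts on it through $\cH$.
\end{prop}
\begin{proof}
By \eqref{eq:nu}, $\nu_i(\alpha)=\nu_{i-1}(\alpha-1)+\delta_{\alpha,ec_i}$. The operator $\theta-ec_i$ does not raise the degree of $g_\alpha$, and lowers it if $\alpha=ec_i$. Hence $z\cL_i\subset\cL_{i+1}$ and $z^{-1}(\theta-ec_i)\cL_i\subset\cL_{i-1}$. Clearly $\partial_{y'}\cL_i\subset\cL_i$ for $y'\in H$. If $h_j\in A$ has type $j$, its Taylor series involves only powers $z^m$ with $m\equiv j$, so $h_j\cL_i\subset\cL_{i+j}$.

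Let $f\in\cQ$ and $a\in\CC W$. Write $h\in A$ as $\sum_jh_j$ according to type. Then
\[
f(\varepsilon_iha)=\sum\nolimits_jh_jf(\varepsilon_{i-j}a),\quad
f(\varepsilon_i\partial_{y'}a)=\partial_{y'}f(\varepsilon_ia),\quad
f(\varepsilon_iDa)=z^{-1}(\theta-ec_{i+1})f(\varepsilon_{i+1}a)
\]
all lie in $\cL_i$. Now $(D_yf)(\varepsilon_iw)=f(\varepsilon_iD_{wy}w)$, and $(xf)(\varepsilon_iw)=f(\varepsilon_i\,w(x)\,w)$ for $x\in\fh^*$. By \eqref{eq:local}, $D_yf$ and $xf$ are quasi-invariants. These operators shift the degree by $-1$ and $1$. Stability under $W$ is immediate.

For the second claim, work on the chart defining $\sigma=\sigma_H$. We have $(f\sigma)(\varepsilon_iw)=\zeta^{-i}f(\varepsilon_iw)\circ\sigma$. So $\sigma$ acts on the term $z^\alpha g_\alpha$ of $f(\varepsilon_iw)$ by translating $\log z$ and multiplying by $\xi:=\zeta^{-i}\exp(2\pi\ii\alpha/e)$. Each $m$ counted by $\nu_i(\alpha)$ satisfies $x_{i-m}=\xi$, and these $m$ are distinct modulo $e$. Thus at least $\nu_i(\alpha)$ factors of \eqref{eq:Hecke} equal $\sigma-\xi$, and each of them lowers the degree of $g_\alpha$. The product kills $f$ on the chart, and hence on $\tX$.
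\end{proof}

\begin{lem}\label{lem:bound}
One has $\cQ_\beta=0$ whenever $\re\beta$ is sufficiently negative. Consequently, every finitely generated submodule of $\cQ$ lies in $\cO$.
\end{lem}
\begin{proof}
The first statement is a Wronskian estimate, proved in Section~\ref{app:bound}. The second follows because $D_y\cQ_\beta\subset\cQ_{\beta-1}$.
\end{proof}

\subsection{Solutions Are Quasi-Invariant}

\begin{prop}\label{prop:represent}
For $M\in\cO$ there is a natural isomorphism of $B$-modules $\Hom_\bbH(M,\cQ)\cong\Sol(M)$.
\end{prop}
\begin{proof}
By adjunction, $\Sol(M)\cong\Hom_\bbH(M,\cV)$ as $B$-modules, where $\phi$ corresponds to $m\mapsto(a\mapsto\phi(am))$. Since $M=\bigoplus M_\beta$, it suffices to prove that $\phi(m)\in\cL_{H,i}$ whenever $m\in M$ has type $i$ at $H$.

Let $M'\subset M_X$ be the $A$-span of the image of $M$. It is finitely generated over $A$ and stable under $W_H$. By \eqref{eq:local}, $D$ maps the image of $M$ into $M'$. For $h\in A$ and $w\in W_H$ we have $w(h)-h\in zA$, so $[D,h]\in A\cdot\CC W_H$. Therefore $M'$ is stable under $D$, and under $\theta=zD+a_H$.

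Choose generators $m_1,\dots,m_s$ of $M'$ and a chart at $H$. The column $\Phi=(\phi(m_k))_k$ satisfies $\theta\Phi=C\Phi$ for a matrix $C$ over $A$. By Gronwall's inequality, $\Phi=O(|z|^{-N})$ for some $N$, uniformly for $u$ and $\arg z$ in compact sets. Let $\phi_1,\dots,\phi_r$ be a basis of $\Sol(M)$, and write its monodromy matrix around $H$ as $\exp(2\pi\ii L)$. The row $(\phi_1(m_k),\dots,\phi_r(m_k))z^{-L}$ is single-valued and of moderate growth, hence meromorphic along $H$. So each $\phi(m_k)$ is tame. It follows that all functions in $\phi(M')$ are tame, and that their exponents on this chart have real parts bounded below by one constant.

Let $m$ have type $i$, write $\phi(m)=\sum z^\alpha g_\alpha$, and fix $\alpha$. Since $D^Nm\in M'$, the term of exponent $\alpha-N$ in $\phi(D^Nm)$ vanishes for large $N$. By \eqref{eq:DN},
\[
\prod\nolimits_{k=0}^{N-1}\Big(\alpha-k-ec_{i-k}+\frac{\partial}{\partial\log z}\Big)g_\alpha=0 .
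\]
For large $N$, exactly $\nu_i(\alpha)$ of these factors equal $\partial/\partial\log z$. The others are invertible on polynomials in $\log z$. Hence $\deg g_\alpha<\nu_i(\alpha)$.
\end{proof}

\subsection{Schur--Weyl Duality}
The functor $M\mapsto M_\beta$ on $\cO$ is exact, so it is represented by a projective $P_\beta$ with a universal vector $v_\beta\in(P_\beta)_\beta$. This vector generates $P_\beta$, since the map $P_\beta\to P_\beta/\bbH v_\beta$ corresponds to the zero vector. By Lemma~\ref{lem:bound}, $\cQ$ is a directed union of objects of $\cO$. Hence evaluation at $v_\beta$ and Proposition~\ref{prop:represent} give
\begin{equation}\label{eq:key}
\cQ_\beta\cong\Hom_\bbH(P_\beta,\cQ)\cong\Sol(P_\beta)
\end{equation}
as right $\cH$-modules.

\begin{thm}\label{thm:SW}
The assertions of Theorem~\ref{thmA} hold. The equivalence $\cO\to\bS\textup{-mod}$ is $M\mapsto\bigoplus_{\beta\in\Gamma}M_\beta$.
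\end{thm}
\begin{proof}
Put $P:=\bigoplus_{\beta\in\Gamma}P_\beta$, so that $\bT\cong\Sol(P)$. The projective cover of the simple module $L(E)$ occurs in $P$ with multiplicity
\[
\sum\nolimits_{\beta\in\Gamma}\dim L(E)_\beta\ \geq\ \dim L(E)_{\bc(E)}=\dim E\ \geq\ \dim\KZ(L(E)).
\]
The last number is its multiplicity in $P_\KZ$. So $P$ is a progenerator with $P_\KZ$ as a summand, and (a) follows from Lemma~\ref{lem:realize}.

By (O3) and \eqref{eq:key}, any $\cH$-linear map $\cQ_\beta\to\cQ_{\beta'}$ comes from a morphism $P_{\beta'}\to P_\beta$. That morphism sends $v_{\beta'}$ to $av_\beta$ for some $a\in\bbH$ of degree $\beta'-\beta$, and the given map is then the action of $a$. The module $\bT^*\cong\KZ(P)$ has $\cH$ as a direct summand, so it has the double centralizer property. Hence so does $\bT$, which proves (b).

Finally, $(P:\Delta(E))=\dim\Hom(P,\nabla(E))=\dim\Hom(P,\Delta(E))=N_E$ by (O1). Apply the exact functors $\KZ$ and $\Hom(P,-)$ to a $\Delta$-filtration of $P$ to get (c).
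\end{proof}

%=============================================
\section{Relative Dual Specht Theory}
%=============================================
In this section a Schur algebra is constructed by linear algebra from a one-parameter deformation of $\cH$. We assume $W\neq1$.

\subsection{Deformation}\label{sec:deform}
Let $R:=\CC[[t]]$ and $K:=\CC((t))$. Replace $c$ by $(1+t)c$. This gives a category $\cO_R$, and a Hecke algebra $\cH_R$ with parameters $\bx_{H,j}:=\zeta_H^{-j}\exp(2\pi\ii(1+t)c_{H,j})$.

We quote the deformed versions of the results of Section~\ref{sec:known}; see \cite[Section 5.2]{Ro08}, \cite[Section 6.1]{RSVV16} and \cite[Section 2]{Lo17}. The category $\cO_R$ is the module category of a finite free $R$-algebra, and is highest weight over $R$ for the order $\prec$. The functor $\cF:=\KZ_R$ is represented by a projective $P_{\KZ,R}$ with $\End(P_{\KZ,R})^\op=\cH_R$. Parabolic induction preserves projectives and is intertwined by $\cF$ with induction for Hecke algebras. All of this is compatible with reduction modulo $t$.

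\begin{lem}\label{lem:generic}
The algebra $\cH_K$ is split semisimple, with simple modules $K\otimes\cF(\Delta_R(E))$ for $E\in\Irr W$. The functor $\cF$ becomes an equivalence over $K$.
\end{lem}
\begin{proof}
By (O2), the discriminant of the trace form of the regular representation is an entire function of $t$. It is nonzero at $t=-1$, where the algebra is $\CC W$. So $\cH_K$ is semisimple. Its simple modules are the nonzero images of the simple objects $L_K(E)$. They are absolutely simple, of dimension at most $\dim E$. Since $\dim\cH_K=|W|$, equality holds for every $E$.
\end{proof}

The solutions of $\Delta(E)$ take homogeneous values of degree $\bc(E)$ on $E$. So the full twist in $B$, given by the loop $x\mapsto\exp(2\pi\ii s)x$ for $0\le s\le1$, acts on $\cF(\Delta_R(E))$ by
\begin{equation}\label{eq:twist}
\exp\big(2\pi\ii(1+t)\bc(E)\big).
\end{equation}
Thus $\bc$ can be read off from the simple $\cH_K$-modules.

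\subsection{Dual Specht Modules and Young Modules}
Let $\Lambda\subset R$ be a $\CC$-subalgebra which is a principal ideal domain, contains the $\bx_{H,j}^{\pm1}$, and has a fraction field $\mathbb K$ over which the Hecke algebra splits. One can always take $\Lambda=R$. Note that $R$ is flat over $\Lambda$.

Number the simple $\cH_{\mathbb K}$-modules $V_1,\dots,V_s$ so that $\re\bc$ is weakly decreasing. Let $J_a$ be the intersection of $\cH_\Lambda$ with the sum of the Wedderburn components of $V_a,\dots,V_s$. The \emph{dual Specht module} $S_a$ is the intersection of $J_a/J_{a+1}$ with a simple submodule of $\mathbb K\otimes(J_a/J_{a+1})$. Next, choose one braid reflection $\sigma_H$ for each $H$, and put
\[
g_{H,j}:=\prod_{j'\,:\ \re c_{H,j'}\leq\re c_{H,j}}(\sigma_H-\bx_{H,j'}),\qquad Z:=\bigoplus\nolimits_{H,j}\cH_\Lambda/\cH_\Lambda g_{H,j}.
\]

\begin{Def}
An extension $0\to Y'\to Y''\to Y\to0$ of $\cH_\Lambda$-lattices is \emph{admissible} if, for all $H$ and $j$, every vector of $Y$ killed by $g_{H,j}$ lifts to a vector of $Y''$ killed by $g_{H,j}$.
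\end{Def}

The admissible classes form the submodule
\[
\Ext^1_\adm(Y,Y')=\ker\Big(\Ext^1(Y,Y')\to\Hom_\Lambda\big(\Hom(Z,Y),\Ext^1(Z,Y')\big)\Big).
\]
This formula shows that $\Ext^1_\adm$ commutes with the flat base change $\Lambda\to R$.

\begin{Def}[Young modules]\label{def:Young}
Fix $a$ and set $Y_a:=S_a$. For $b=a+1,\dots,s$, choose generators $\xi_1,\dots,\xi_k$ of the $\Lambda$-module $\Ext^1_\adm(Y_{b-1},S_b)$, and let
\[
0\to S_b^{\oplus k}\to Y_b\to Y_{b-1}\to0
\]
be the extension with these components. The \emph{Young module} is $Y^a:=Y_s$. Put
\[
\bS_\Lambda:=\End_{\cH_\Lambda}\big(\cH_\Lambda\oplus Y^1\oplus\dots\oplus Y^s\big)^\op.
\]
\end{Def}

\subsection{Admissible Extensions Come from Category $\cO$}

\begin{lem}\label{lem:Z}
One has $R\otimes Z\cong\cF(P^1)$, where $P^1=\bigoplus_H\Ind_{W_H}P_H$ and each $P_H$ is a progenerator of $\cO_R(W_H)$.
\end{lem}
\begin{proof}
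By compatibility with induction, we may assume that $W=W_H$ acts on a line. Let $E_j$ be the character of type $j$. Let $P_j\in\cO$ represent $M\mapsto\varepsilon_jM_{ec_j}$; it is projective and maps onto $L(E_j)$. The multiplicity of $\Delta(E_{j'})$ in $P_j$ is $\dim\varepsilon_j\Delta(E_{j'})_{ec_j}$. This equals $1$ if $j'$ lies in
\[
I_j:=\{j'\mid x_{j'}=x_j,\ \re c_{j'}\leq\re c_j\},
\]
and $0$ otherwise. As in \eqref{eq:key}, $\Sol(P_j)=\varepsilon_j\cQ_{ec_j}$. This is the space of functions $z^{ec_j}p(\log z)$ with $\deg p<\nu_j(ec_j)$, on which $\sigma$ has a single Jordan block. Thus $\KZ(P_j)$ is cyclic.

Let $P_{j,R}$ be the projective lift of $P_j$. By Nakayama's lemma $\cF(P_{j,R})$ is cyclic, so it is $R[\sigma]/\prod_{j'\in I_j}(\sigma-\bx_{j'})$. By the Chinese remainder theorem, $R[\sigma]/(g_{H,j})$ is a direct sum of modules of this form, one of which is $\cF(P_{j,R})$.
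\end{proof}

\begin{prop}\label{prop:adm}
For $\Delta$-filtered $M,N\in\cO_R$, the functor $\cF$ induces isomorphisms
\[
\Hom(M,N)\cong\Hom(\cF M,\cF N),\qquad\Ext^1(M,N)\cong\Ext^1_\adm(\cF M,\cF N).
\]
\end{prop}
\begin{proof}
Let $\cG$ be the right adjoint of $\cF$, so $\cF\cG\cong\mathrm{id}$. The module $\bar N:=N/tN$ is free over $\CC[\fh]$. By adjunction, $\cG\cF\bar N$ has no nonzero submodule killed by $\cF$, so it embeds in its localization. The unit becomes an isomorphism after localization, and we obtain
\[
\bar N\subset\cG\cF\bar N\subset\bar N_X.
\]
A rational section of a free module which is regular in codimension one is regular. Hence
\begin{equation}\label{eq:Hartogs}
\cG\cF\bar N/\bar N\text{ has no nonzero submodule with support of codimension}\geq2.
\end{equation}

By Lemma~\ref{lem:generic}, the unit $N\to\cG\cF N$ is a map between free $R$-modules of the same rank, when both are viewed as modules over the finite $R$-algebra of Section~\ref{sec:deform}. It is injective modulo $t$, because $\bar N\to\cG\cF\bar N$ is injective. So it is an isomorphism. This gives the statement on $\Hom$, and injectivity on $\Ext^1$. The image of $\Ext^1(M,N)$ is admissible, because $\Hom(\cF P^1,\cF-)=\Hom(P^1,-)$ is exact on $\Delta$-filtered modules.

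Conversely, let $0\to\cF N\to Y\to\cF M\to0$ be admissible. Applying $\cG$ gives an exact sequence
\[
0\to N\to\cG Y\to M\to C\to0,\qquad C\subset R^1\cG(\cF N).
\]
It suffices to show that $C=0$. By admissibility and Lemma~\ref{lem:Z}, the map $\Hom(P^1,\cG Y)\to\Hom(P^1,M)$ is onto. So $\Hom(P^1,C)=0$. By Lemma~\ref{lem:generic}, $R^1\cG(\cF N)$ has finite length. If $C\neq0$, choose a simple submodule $L\subset C$. Then $\Res_{W_H}L=0$ for all $H$, so the support of $L$ has codimension at least two.

On the other hand, apply $\cG$ to $0\to\cF N\xrightarrow{t}\cF N\to\cF\bar N\to0$. This identifies the kernel of $t$ on $R^1\cG(\cF N)$ with $\cG\cF\bar N/\bar N$. That kernel contains $L$, contradicting \eqref{eq:Hartogs}.
\end{proof}

\subsection{Matching the Covers}

\begin{thm}\label{thm:Young}
The algebra $\bS_\Lambda$ is free of finite rank over $\Lambda$, and its specialization along $\Lambda\to R/tR=\CC$ realizes $\cO$.
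\end{thm}
\begin{proof}
Freeness holds since $\Lambda$ is a principal ideal domain. Let $\Delta_a\in\cO_R$ be the standard object corresponding to $V_a$. Our numbering gives $\Ext^1(\Delta_a,\Delta_b)=0$ for $b\leq a$. Hence $P_{\KZ,R}$ has a decreasing filtration whose $a$th quotient is a direct sum of copies of $\Delta_a$. Its image under $\cF$ is a filtration of $\cH_R$ by pure submodules, which agrees with $(R\otimes J_a)$ over $K$ and therefore over $R$. Thus $R\otimes S_a$ is a pure submodule of some $\cF(\Delta_a)\otimes R^k$ whose span over $K$ is simple. Such a submodule is $\cF(\Delta_a)\otimes Rx$ for a primitive vector $x$. So $R\otimes S_a\cong\cF(\Delta_a)$.

Fix $a$. By Proposition~\ref{prop:adm} and induction, $R\otimes Y_b\cong\cF(M_b)$, where $M_a=\Delta_a$ and
\[
0\to\Delta_b^{\oplus k}\to M_b\to M_{b-1}\to0
\]
is an extension whose components generate $\Ext^1(M_{b-1},\Delta_b)$. The long exact sequence shows inductively that $\Ext^1(M_b,\Delta_{b'})=0$ for $b'\leq b$. Now $M_s$ is a quotient of a projective with $\Delta$-filtered kernel, and this surjection must split. So $M_s$ is projective, and it maps onto $\Delta_a$.

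Therefore $R\otimes\bS_\Lambda\cong\End(P)^\op$ for a progenerator $P$ of $\cO_R$ having $P_{\KZ,R}$ as a summand. As $P$ is projective, reduction modulo $t$ gives $\End(P/tP)^\op$, and Lemma~\ref{lem:realize} applies.
\end{proof}

\begin{cor}\label{cor:generic}
Let $W$ be a finite Coxeter group with equal parameters. There is an algebra, free of finite rank over $\CC[v^{\pm1}]$, whose specialization at $v=\exp(\pi\ii c)$ realizes $\cO$ for every $c$ with $\re c>0$.
\end{cor}
\begin{proof}
Let $\Lambda=\CC[v^{\pm1}]$, with Hecke relations $(\sigma_H-1)(\sigma_H+v^2)=0$. This algebra splits over $\CC(v)$, and the full twist acts on each simple module $V$ by a power $v^{m_V}$ \cite[Chapter 9]{GP00}. Embed $\Lambda$ in $R$ by $v\mapsto\exp(\pi\ii(1+t)c)$. By \eqref{eq:twist}, $\bc(V)=cm_V/2$. So for $\re c>0$ the numbering of the simple modules can be chosen independently of $c$. Also $g_{H,0}=\sigma_H-1$ and $g_{H,1}=0$. Hence one choice of $\bS_\Lambda$ serves for all these $c$.
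\end{proof}

%=============================================
\section{Permutation Modules and Type D}
%=============================================
In this section all reflections of $W$ have order two, and $c_{H,1}=c\notin\QQ_{<0}$ for all $H$. The Hecke relations are $(\sigma_H-1)(\sigma_H+q)=0$. Put
\[
\bS^\perm:=\End_\cH\Big(\bigoplus\nolimits_{W'}\cH\otimes_{\cH(W')}\CC\Big)^\op,
\]
where $W'$ runs over the parabolic subgroups up to conjugacy, and braid reflections act on $\CC$ by $1$. For a Coxeter group these are the usual $q$-permutation modules in the generators $T_s=q\sigma_s^{-1}$.

\subsection{A Criterion}
Call a simple object of $\cO(W')$ \emph{extra} if it is finite-dimensional and is not $L(\triv)$.

\begin{prop}\label{prop:crit}
If no parabolic subgroup of $W$, including $W$ itself, has an extra module, then $\bS^\perm$ realizes $\cO$. Otherwise $\bS^\perm$ has fewer than $|\Irr W|$ simple modules.
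\end{prop}
\begin{proof}
We have $\bc(\triv)=0$ and $\bc(E)\in c\,\ZZ_{\geq0}$, so $\triv$ is maximal for $\prec$. Hence $\Delta(\triv)$ is projective, and $\dim\Hom(\Delta(\triv),M)=\langle\triv,[M]\rangle$. By (O4), $P_{W'}:=\Ind_{W'}\Delta(\triv)$ is projective, its image under $\KZ$ is $\cH\otimes_{\cH(W')}\CC$, and
\begin{equation}\label{eq:pair}
\dim\Hom(P_{W'},M)=\langle\Ind_{W'}^W\triv,[M]\rangle.
\end{equation}
Also $P_{\{1\}}\cong P_\KZ$. By (O3) and Lemma~\ref{lem:realize}, it remains to decide when $\bigoplus P_{W'}$ is a generator.

Suppose there are no extra modules. Given a simple $L$, choose $W'$ minimal with $\Res_{W'}L\neq0$. This module is supported at the origin, so all its composition factors are $L(\triv)$. Thus $\Hom(P_{W'},L)\neq0$.

Suppose that $L'\in\cO(W')$ is extra. Then $[L']$ is orthogonal to $\triv$ and restricts to zero on the proper parabolic subgroups of $W'$. By Mackey's formula and \eqref{eq:pair}, $\Hom(P_{W''},\Ind_{W'}L')=0$ for all $W''$. The same formula shows that $[\Res_{W'}\Ind_{W'}L']$ is the sum of the classes of the twists of $L'$ by $N_W(W')/W'$. So $\Ind_{W'}L'\neq0$, and $\bigoplus P_{W''}$ is not a generator.
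\end{proof}

A symmetric group has no extra module, since its parabolic permutation characters span the class functions. If a product has an extra module, then so does one of its factors. The parabolic subgroups of $G(r,r,n)$ are products of symmetric groups and at most one group $G(r,r,a)$ with $2\leq a\leq n$. So only these last groups need to be examined.

\subsection{The Separated Case}\label{sec:sep}
Let $W=G(r,r,n)$ and $\widehat W=G(r,1,n)$, with parameter zero on the coordinate hyperplanes. The two groups have the same Dunkl operators. If $L(E)$ is finite-dimensional, inducing it to the Cherednik algebra of $\widehat W$ gives a nonzero finite-dimensional quotient of $\Delta(\Ind E)$. So $L(\widehat E)$ is finite-dimensional for some constituent $\widehat E$ of $\Ind E$.

The irreducible representations of $\widehat W$ are labeled by $r$-partitions of $n$. Identify their characters with products of Schur functions in alphabets $X_0,\dots,X_{r-1}$, and put $\chi:=[L(\widehat E)]\neq0$. By (O4), $\chi$ vanishes on $G(r,1,n-m)\times\Sigma_m$ for $1\le m\le n$. Evaluate at an $m$-cycle in the symmetric group $\Sigma_m$. The Murnaghan--Nakayama rule gives
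\begin{equation}\label{eq:cusp}
\sum\nolimits_{j}\frac{\partial\chi}{\partial p_m(X_j)}=0\qquad(m\geq1),
\end{equation}
where the $p_m$ are the power sums.

For a suitable primitive $r$th root of unity $\zeta$, the \emph{residue} of a box of content $k$ in component $j$ is $\zeta^jq^k$. Standard modules in one block have the same multiset of residues. This is the standard consequence of the centrality of symmetric polynomials in the Jucys--Murphy elements; see \cite[Section 4]{Sh11}. Hence
\begin{equation}\label{eq:block}
\text{all $r$-partitions occurring in $\chi$ have the same multiset of residues.}
\end{equation}

\begin{thm}\label{thm:sep}
Theorem~\ref{thmC}\textup{(a)} holds.
\end{thm}
\begin{proof}
The hypothesis passes from $n$ to any $a\le n$. So it suffices to show that $\chi$ as above cannot exist. Join two residues if their ratio is $q^{\pm1}$. The residues of a nonempty component $\lambda^{(j)}$ form a connected set containing $\zeta^j$. If residues from two different components were equal or joined, then $\zeta^{j-j'}=q^i$ with $|i|\leq|\lambda^{(j)}|+|\lambda^{(j')}|-1<n$, which is excluded. Likewise $\zeta^j$ is not a residue if $\lambda^{(j)}$ is empty.

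Thus the multiset of residues determines every $|\lambda^{(j)}|$. By \eqref{eq:block}, $\chi$ is homogeneous in each alphabet. The terms of \eqref{eq:cusp} then have distinct multidegrees, so each vanishes. Hence $\chi$ is constant, although it is nonzero of degree $n>0$.
\end{proof}

\subsection{Type D at Even Roots of Unity}
Now let $r=2$ and $\ell=2d$. Write residues additively in $\ZZ/\ell$: a box of content $k$ has residue $k$ in the first component and $k+d$ in the second. Finite-dimensional modules in type B are governed in general by Fock space combinatorics \cite{SV12}. The cases we need have short direct proofs.

\begin{lem}\label{lem:small}
If $4\leq n\leq\min(2d+3,3d)$, then type $\D_n$ has no extra module.
\end{lem}
\begin{proof}
Note that $d\geq2$. Suppose that $L(E)$ is extra, and form $\chi$ as in Section~\ref{sec:sep}. The labels $((n),\varnothing)$ and $(\varnothing,(n))$ are maximal for $\prec$ and differ from $\widehat E$, so they do not occur in $\chi$.

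By \eqref{eq:cusp}, $\chi$ is a polynomial in the differences $p_m(X_0)-p_m(X_1)$. Hence $f:=\chi|_{X_1=0}=\sum f_\lambda s_\lambda$ is nonzero, where $f_\lambda$ is the coefficient of $(\lambda,\varnothing)$. Setting $X_0=0$ instead shows that the coefficient of $(\varnothing,\lambda^t)$ is $(-1)^nf_\lambda$. Thus
\begin{equation}\label{eq:ends}
f\neq0,\qquad f_{(n)}=f_{(1^n)}=0.
\end{equation}

Let $m_i$ be the number of boxes of residue $i$, as in \eqref{eq:block}. Let $\mathsf e_i$ and $\mathsf f_i$ be the operators which remove and add a box of residue $i$ in all possible ways. Equation \eqref{eq:cusp} for $m=1$ says that $\sum_i\mathsf e_i\chi=0$, so $\mathsf e_i\chi=0$ for each $i$ by \eqref{eq:block}. The pair $\mathsf e_i,\mathsf f_i$ generates a locally finite action of $\mathfrak{sl}_2$ on Fock space. The highest weight vector $\chi$ therefore has nonnegative weight, which means
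\[
\delta_{i,0}+\delta_{i,d}+m_{i-1}-2m_i+m_{i+1}\geq0 .
\]
So the slopes $\mu_i:=m_{i+1}-m_i$ weakly increase around $\ZZ/\ell$, except for drops of at most $1$ at $i=0$ and $i=d$. Their sum is zero.

If the slopes do not all vanish, passing from a positive slope to a negative one uses both drops. After possibly shifting the indices by $d$, we then have
\[
\mu_0=\dots=\mu_{d-1}=0,\qquad-1=\mu_d\leq\dots\leq\mu_{2d-1}=1.
\]
In all cases let $h\geq0$ be the number of slopes equal to $1$, and let $\kappa:=\min m_i$. Summing the $m_i$ gives $n=2d\kappa+h(d+h)$. The bounds on $n$ leave two possibilities.

\textbf{Case 1: $(\kappa,h)=(0,1)$.} The residues are $0,\dots,d$ or $d,\dots,2d$. One of the residues $\pm1$ is missing, so any $\lambda$ with $f_\lambda\neq0$ is a row or a column. This contradicts \eqref{eq:ends}.

\textbf{Case 2: $(\kappa,h)=(1,0)$.} Here $n=\ell$ and $m_0=1$, so only hooks occur in $f$. Let $f_j$ be the coefficient of $(\ell-j,1^j)$. For $1\leq j\leq\ell-1$ with $j\neq d$, the coefficient of $((\ell-j,1^{j-1}),\varnothing)$ in $\mathsf e_{-j}\chi$ is $f_{j-1}+f_j$, so this sum vanishes. Since $f_0=f_{\ell-1}=0$, all $f_j$ vanish. This again contradicts \eqref{eq:ends}.
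\end{proof}

\begin{lem}\label{lem:extra}
Let $c=1/(2d)$ with $d\geq1$. Then types $\D_{2d+4}$ and $\D_{3d+1}$ have extra modules.
\end{lem}
\begin{proof}
We find a nonzero finite-dimensional quotient of a standard module $\Delta(E)$ of type B, where $E$ restricts to a nontrivial irreducible representation in type D. Let $\operatorname{ct}(E)$ be the sum of the contents of all boxes. Then $\bc(E)=c\,(n(n-1)-2\operatorname{ct}(E))$. If $F\subset\fh^*\otimes E$ is irreducible and $\operatorname{ct}(F)=\operatorname{ct}(E)-d$, then $\bc(F)=\bc(E)+1$. By \eqref{eq:eu}, $\sum_ix_i\otimes D_{y_i}v=0$ for $v\in F$. So the Dunkl operators kill $F$, and $\CC[\fh]F$ is a proper submodule of $\Delta(E)$.

For $n=2d+4$, take $E=((d+2,d+2),\varnothing)$. Then $\fh^*\otimes E$ is irreducible with label $((d+2,d+1),(1))$, and its content sum is smaller by $d$. So $L(E)=E$.

For $n=3d+1$, take $E=((2d+1),(d))$. It has a basis $b_I$, indexed by the $d$-subsets of $\{1,\dots,n\}$, which transforms like the monomials $\prod_{i\in I}x_i$. Consider the vectors
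\begin{equation}\label{eq:sing}
\sum\nolimits_{j\in J}x_j\otimes b_{J\setminus j}\quad(|J|=d+1),\qquad
x_i\otimes b_{I'\cup i}-x_j\otimes b_{I'\cup j}\quad(|I'|=d-1,\ i,j\notin I').
\end{equation}
They span irreducible representations labeled $((2d),(d+1))$ and $((2d+1,1),(d-1))$. In both, the content sum is smaller by $d$. In Section~\ref{app:fibre} we check that the quotient of $\Delta(E)$ by their $\CC[\fh]$-span is supported at the origin.
\end{proof}

The first family belongs to the rectangular examples of \cite{EM05}. For $d=1$, the second is the known example in type $\D_4$; see \cite[Example 6.4]{BEG03b}.

\subsection{The Exact Range}

\begin{thm}\label{thm:D}
Theorem~\ref{thmC}\textup{(b)} holds.
\end{thm}
\begin{proof}
If $\ell$ is odd or infinite, then (i) holds by Theorem~\ref{thm:sep}. For the even values in (iii), it holds by Lemma~\ref{lem:small} and Proposition~\ref{prop:crit}. By (O1), (i) implies (ii).

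Assume (ii). The algebra $\bS^\perm$ has a double coset basis over any coefficient ring (see \cite{LuW17}). So it is the reduction of a free $R$-algebra $A$, and $A_K$ has $|\Irr W|$ simple modules by Lemma~\ref{lem:generic}. We claim that $A/tA$ has the same number.

Choose a primitive idempotent generating a heredity ideal of $A/tA$ with quasi-hereditary quotient, and lift it to $\epsilon\in A$. Then $\epsilon A\epsilon=R$, and the multiplication map $A\epsilon\otimes_R\epsilon A\to A$ is injective modulo $t$. Hence $A/A\epsilon A$ is free over $R$. Passing to this quotient removes exactly one simple module, both over $\CC$ and over $K$. The claim follows by induction.

Suppose now that (iii) fails, so that $\ell=2d$ and $n\geq\min(2d+4,3d+1)$. For $c=1/\ell$, Lemma~\ref{lem:extra} and Proposition~\ref{prop:crit} show that $\bS^\perm$ has fewer than $|\Irr W|$ simple modules. The algebras for the other primitive $\ell$th roots of unity are obtained by applying field automorphisms of $\CC$, so the same is true for them. This contradicts the claim.
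\end{proof}

\appendix
%=============================================
\section{Technical Proofs}
%=============================================

\subsection{Proof of Lemma \ref{lem:bound}}\label{app:bound}
We adapt the classical proof of the Fuchs relation. Let $0\neq f\in\cQ_\beta$, and choose $w$ with $g:=f(w)\neq0$. The branches of $g$ are the functions $(fb)(w)$ with $\bar b=1$. By Proposition~\ref{prop:actions} and (O2), they span a space of dimension at most $|W|$. Choose $C\geq0$ with $\re(e_Hc_{H,j})\geq-C$ for all $H$ and $j$. As $g=\sum_if(\varepsilon_{H,i}w)$, it is tame along each $H$, with exponents of real part at least $-C$.

Choose $x\in X$ at which some branch of $g$ is nonzero. Then choose $y\in X$ so that the line $x+\tau y$ meets the reflecting hyperplanes at distinct points $\tau_H$. Let $g_1,\dots,g_r$ be a basis for the span of the analytic continuations of that branch along the line. Thus $1\leq r\leq|W|$. Their Wronskian $\omega(\tau)$ is nonzero, and monodromy multiplies it by constants.

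Near $\tau_H$, the function $\omega$ is tame with exponents of real part at least $-r(C+r)$. Since it is an eigenvector of the monodromy, it equals $(\tau-\tau_H)^{\gamma_H}$ times a holomorphic unit, with $\re\gamma_H\geq-r(C+r)$. Therefore
\[
\Omega(\tau):=\omega(\tau)\prod\nolimits_H(\tau-\tau_H)^{-\gamma_H}
\]
is a nonzero entire function.

For large $\tau$, write $x+\tau y=\tau(y+x/\tau)$. Every branch of $g$ is killed by a power of $\eu-\beta$ and is holomorphic near $y$. So each $g_k$ is a finite sum of terms $\tau^\beta(\log\tau)^lh(1/\tau)$ with $h$ holomorphic at $0$. For bounded $\arg\tau$, it and its derivatives are $O(|\tau|^{\re\beta+1})$. If $N$ is the number of hyperplanes, then
\[
\Omega(\tau)=O\big(|\tau|^{\,r(\re\beta+1)+Nr(C+r)}\big).
\]
By Liouville's theorem this exponent is nonnegative. Hence $\re\beta\geq-1-N(C+|W|)$. \qed

\subsection{End of the Proof of Lemma \ref{lem:extra}}\label{app:fibre}
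Let $0\neq x\in\CC^n$, where $n=3d+1$. By \eqref{eq:sing}, a linear form on the fiber of the quotient at $x$ is a family $(a_I)_{|I|=d}$ such that
\[
(1)\quad\sum\nolimits_{j\in J}x_ja_{J\setminus j}=0,\qquad\qquad(2)\quad x_ia_{I'\cup i}=x_ja_{I'\cup j}.
\]
We must show that all $a_I$ vanish. Let $I_0:=\{i\mid x_i=0\}$. If there are $i\in I\setminus I_0$ and $j\in I_0\setminus I$, then (2) with $I'=I\setminus i$ gives $a_I=0$. If $I\subset I_0$, then (1) with $J=I\cup j$ and $j\notin I_0$ gives $a_I=0$.

There remain the sets $I\supsetneq I_0$, which exist only if $|I_0|<d$. By (2), the product $a_I\prod_{i\in I\setminus I_0}x_i$ has the same value $\gamma$ for all of them. For $J\supset I_0$, equation (1) becomes
\[
\gamma\sum\nolimits_{j\in J\setminus I_0}x_j^2=0 .
\]
Suppose that $\gamma\neq0$. Since $d+1<n$, we can compare sets $J$ which differ in one element, and find that the $x_j^2$ with $j\notin I_0$ are all equal. The displayed equation then forces them to vanish, which is absurd. So $\gamma=0$. \qed

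\end{document}
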